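\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\xd}{x_{\bullet}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bd}{\bar{\partial}}
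\newcommand{\lra}[1]{\langle{#1}\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Differentials and the cube of faces]
{Differentials in $(\infty,1)$-categories\\ and the cube of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blanc and Meadows which describes the
differentials in the homotopy spectral sequence of a simplicial object in an
$\infty$-category as obstructions to extending coherent diagrams. The proof takes
place in the cube of faces of a single simplex, and its main step is one induction
using degeneracies.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy spectral sequence of a simplicial space goes back to Quillen and to
Bousfield and Friedlander (see \cite{Q,BF}). Dwyer, Kan, and Stover obtained it
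from the fibre sequences relating Moore chains to Moore cycles (see \cite{DKS}),
and in this form it makes sense in an $\infty$-category. Blanc and Meadows showed
in \cite{BM1} that its differentials measure how far the faces of a class can be
made coherently nullhomotopic. Their description underlies the higher operations
of \cite{BBS2} and the localizations of \cite{BM2}. The aim of this note is to
give it an elementary proof.

Let $X$ be a pointed $\infty$-category with finite limits and colimits, $\xd$ a
simplicial object in $X$, and $y$ a cogroup object in the homotopy category. In
the spectral sequence of $\Map_X(y,\xd)$, the term $E^1_{n,p}$ is the subgroup of
$[\Sigma^py,x_n]$ annihilated by $d_1,\dotsc,d_n$. To say that a class survives
includes saying that it lies in this subgroup.

Fix $n$ and $p$. Let $\Gamma_r$ be the opposite of the category of ordered sets
$[k]$ with $n-r\le k\le n$ and order-preserving injections, and put
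$J_r=\Gamma_r\times[1]$.

\begin{thma}
For $r\ge2$, the class $\lra f$ of a map $f\colon\Sigma^py\to x_n$ survives to
$E^r_{n,p}$ exactly when there is a coherent diagram $D\colon J_{r-1}\to X$ of the
form
\begin{equation}\label{eqD}
\vcenter{\xymatrix@C=2.6em{
\Sigma^py\ar[d]_{f}\ar@{=>}[r] & 0\ar[d]\ar@{=>}[r] & \cdots\ar@{=>}[r] & 0\ar[d]\\
x_n\ar@{=>}[r] & x_{n-1}\ar@{=>}[r] & \cdots\ar@{=>}[r] & x_{n-r+1}
}}
\end{equation}
where a double arrow stands for all the face maps, and the bottom row is the
restriction of $\xd$.
\end{thma}

See Theorem \ref{tA}.

For each $r$-element subset $T\subseteq[n]$, the universal property of a colimit
turns $D$ into a class $\alpha_T(D)\in[\Sigma^{p+r-1}y,x_{n-r}]$ (see
\S\ref{scolim}). Put
\begin{equation}\label{eqalpha}
\alpha(D)=\sum_{|T|=r}(-1)^{\sigma(T)}\alpha_T(D),
\qquad\text{where }\ \sigma(T)=\sum_{t\in T}t-\binom r2 .
\end{equation}
We call $D$ \emph{reduced} if $\alpha_T(D)=0$ for all $T\ne\{0,\dotsc,r-1\}$, in
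which case $\alpha(D)=\alpha_{\{0,\dotsc,r-1\}}(D)$.

\begin{thmb}
For every diagram $D$ as in \eqref{eqD}, the element $\alpha(D)$ represents the
differential $\fd^r\lra f$. If $D$ is reduced, it extends to $J_r$ exactly when
$\alpha(D)=0$. Every $D$ can be made reduced by changing only its last column.
\end{thmb}

See Theorem \ref{tB}.

The idea of the proof is to index the iterated faces of $x_n$ by the sets
$T\subseteq[n]$ of deleted vertices. A diagram $D$ amounts to a compatible choice
of nullhomotopies for the sets with $|T|<r$. Unwinding the exact couple shows that
survival to $E^r$ amounts to such a choice for the sets
$T\not\supseteq\{0,\dotsc,r-1\}$. The second family contains the first. To pass
from the first to the second, we cancel the obstructions one at a time, each by a
degeneracy.

The proof in \cite[\S\S4--6]{BM1} identifies the mapping spaces of the Dwyer-Kan
resolution of the restricted simplex category with unions of permutahedra, builds
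maps on these facet by facet, and compares the result with a Reedy fibrant model.
None of these steps is needed here. We know of no other proof: the argument is
summarized in \cite[\S1]{BBS2}, and \cite[\S5]{BM2} recalls the description and
recasts it in terms of chain complexes of spaces.

The ideas that a single face should carry the obstruction, and that it is induced
from a colimit, are due to \cite{BM1} (see also \cite[\S1]{BBS2}). Our cubical
bookkeeping is Goodwillie's model for total fibres (see \cite[\S1]{G}); compare the
cubical treatments of Toda brackets in \cite{BBS1,K}. The cancellation combines the
difference construction of obstruction theory (see \cite{E}) with the method used to
normalize simplicial abelian groups (see \cite{EM}). For obstruction theory in
the cosimplicial setting, see \cite{B}.

\begin{mysubsection}{Relation to the original statements}
Theorem A is that of \cite{BM1}. Theorem B is printed there with no condition on
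$D$. In that generality the assertion that $D$ itself extends whenever $\alpha=0$
is false, however the representative $\alpha$ is constructed (see Example
\ref{ex}). The argument given there chooses the nullhomotopies so that all
obstructions but one vanish (see the proof of \cite[Lemma 6.9]{BM1}), so it
concerns reduced diagrams. Theorem \ref{tB} contains that case, and also says what
holds for an arbitrary $D$. Finally, the degree $p+r$ printed in
\cite[Theorem B]{BM1} should be $p+r-1$, as in the proof of
\cite[Corollary 6.11]{BM1}.
\end{mysubsection}

\begin{mysubsection}{Notation and conventions}\label{snac}
We write $[n]=\{0,\dotsc,n\}$ and $I_j=\{0,\dotsc,j-1\}$, and abbreviate
$T\cup\{k\}$ and $T\setminus\{k\}$ to $T+k$ and $T-k$. Objects in negative
simplicial degrees are zero. Thus nothing changes in Theorem A beyond $r=n+1$, and
Theorem B is trivial for $r>n$.

We take $X$ to be a quasi-category. This covers a fibrant simplicial category as
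well, since a simplicial functor into it from the Dwyer-Kan resolution
$\mathsf{DK}(J)$ is the same as a functor from $J$ to its coherent nerve (see
\cite[\S6]{R}).

Spaces are pointed and compactly generated. We use the standard rectification
theorem: for a small category $J$, the $\infty$-category of $J$-diagrams of pointed
spaces is presented by the projective model structure on strict diagrams (see
\cite[Proposition 4.2.4.4]{L}). So every diagram has a strict model, and the space
of coherent maps out of a diagram built from free cells is equivalent to the space
of strict maps.
\end{mysubsection}

\begin{mysubsection}{Outline}
Section \ref{cspiral} expresses the spectral sequence in terms of the cube of faces,
and Section \ref{cdiag} does the same for the diagrams \eqref{eqD}. Section
\ref{cdiff} compares the two and proves the theorems.
\end{mysubsection}

\section{The spectral sequence and the cube of faces}\label{cspiral}

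We first recall the definition of the spectral sequence, following \cite{DKS} and
\cite[\S3]{BM1}.

\begin{mysubsection}{The spiral exact couple}
For a simplicial pointed space $V$, let $V[K]$ denote the homotopy limit of $V$ over
the simplices of a simplicial set $K$. The \emph{Moore cycles} $Z_n$ and the
\emph{Moore chains} $C_n$ are the homotopy fibres of $V_n\to V[\partial\Delta^n]$
and $V_n\to V[\Lambda^n_0]$, with $C_0=V_0$ and $Z_{-1}=*$. The face $d_0$ induces
fibre sequences
\begin{equation}\label{eqfib}
Z_n\xrightarrow{\ i\ }C_n\xrightarrow{\ \bd\ }Z_{n-1},
\end{equation}
with connecting maps $\delta\colon\pi_{q+1}Z_{n-1}\to\pi_qZ_n$. The resulting exact
couple has $E^1_{n,q}=\pi_qC_n$. As usual, $e\in\pi_qC_n$ \emph{survives to} $E^r$
when
\begin{equation}\label{eqsurv}
\bd e=\delta^{r-1}z\qquad\text{for some }z\in\pi_{q+r-1}Z_{n-r}.
\end{equation}
The representatives in $E^1$ of $\fd^re$, which we call its \emph{values}, are the
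classes $iz$ for all such $z$.

Replacing $y$ by $\Sigma^py$ only shifts the exact couple of $\Map_X(y,\xd)$ by $p$.
So from now on $V$ is a strict model of $\Map_X(\Sigma^py,\xd)$, the map $f$ is a
point of $V_n$, and $q=0$ in \eqref{eqsurv}. Finite homotopy limits of the spaces
$V_k$ are again spaces of maps out of the cogroup $\Sigma^py$. Hence their
fundamental groups are abelian, and our long exact sequences consist of groups and
homomorphisms down to $\pi_0$.
\end{mysubsection}

\begin{mysubsection}{Two cubes}
For $T\subseteq[n]$, let $V_T=V_{n-|T|}$ be the value of $V$ on the ordered set
$[n]\setminus T$. For $k\notin T$, let $\phi_k\colon V_T\to V_{T+k}$ be the face map
which deletes the vertex $k$. Explicitly,
\begin{equation}\label{eqphi}
\phi_k=d_{k-\nu(T,k)},\qquad\text{where }\ \nu(T,k)=|\{t\in T: t<k\}|.
\end{equation}
These maps commute, and form the \emph{cube of faces} of $V_n$.

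Let $B^T$ be the one-point compactification of the orthant $[0,\infty)^T$, based at
$\infty$. For $U\subseteq T$, we include $B^U$ in $B^T$ by setting the remaining
coordinates to $0$. Then $B^\emptyset=S^0$, and $B^{U\cup R}=B^U\wedge B^R$ for
disjoint $U$ and $R$. For $T\neq\emptyset$, the space $B^T$ is a $|T|$-ball, with
boundary sphere $\partial B^T=\bigcup_{U\subsetneq T}B^U$.
\end{mysubsection}

\begin{defn}
Let $\cF$ be a family of subsets of $[n]$ which is closed under taking subsets. A
\emph{system} on $\cF$ is a collection of pointed maps $g_T\colon B^T\to V_T$, for
$T\in\cF$, such that
$$
g_T|_{B^{T-k}}=\phi_k\circ g_{T-k}\qquad\text{for all }k\in T.
$$
\end{defn}

Thus $g_\emptyset$ is a point of $V_n$, each $g_{\{k\}}$ is a path from
$d_kg_\emptyset$ to the basepoint, and so on.

For any cube of pointed spaces, the space of systems on the whole cube is its
\emph{total fibre}, that is, the homotopy fibre of the map from the first vertex to
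the homotopy limit of the others (see \cite[\S1]{G} or \cite[\S5.5]{MV}). Now
$\partial\Delta^n$ and $\Lambda^n_0$ are the homotopy colimits of the intersections
of their facets. We may therefore take
\begin{align*}
Z_n&=\{\text{systems on the subsets of }\{0,\dotsc,n\}\},\\
C_n&=\{\text{systems on the subsets of }\{1,\dotsc,n\}\}.
\end{align*}
In \eqref{eqfib}, $i$ is then restriction and $\bd$ is composition with $\phi_0$.
Moreover, $Z_n$ is literally the homotopy fibre of $\bd$, since the maps $g_{T+0}$
together form a path in $Z_{n-1}$ from $\bd i(g)$ to the basepoint.

The following known fact (see \cite[Lemma 2.7]{S}, and dually \cite[X, 6.3]{BK})
serves only to view $E^1_{n,q}$ as a subgroup of $\pi_qV_n$.

\begin{lemma}\label{lmoore}
The map $g\mapsto g_\emptyset$ identifies $\pi_qC_n$ with
$\bigcap_{k\ge1}\Ker d_k\subseteq\pi_qV_n$.
\end{lemma}

\begin{proof}
Let $F_{n,k}$ be the space of systems on the subsets of $\{k+1,\dotsc,n\}$, so that
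$F_{n,n}=V_n$ and $F_{n,0}=C_n$. For $1\le k\le n$, the space $F_{n,k-1}$ is the
homotopy fibre of $d_k\colon F_{n,k}\to F_{n-1,k-1}$. This map has the section
$s_{k-1}$, so $\pi_qF_{n,k-1}$ is its kernel on $\pi_q$. By induction on $n-k$, we
get $\pi_qF_{n,k}=\bigcap_{l>k}\Ker d_l\subseteq\pi_qV_n$.
\end{proof}

So $E^1_{*,q}$ is the Moore complex of $\pi_qV$, with differential $d_0$. For any
simplicial abelian group $A$, the inclusion of the Moore complex in
$(A,\sum(-1)^id_i)$ is a homology isomorphism (see \cite[III.2]{GJ}). Thus for
$q\ge1$ either complex computes $E^2_{*,q}$.

\section{Coherent diagrams and their obstruction classes}\label{cdiag}

We now translate the diagrams \eqref{eqD} into systems. Let
$$
\cF_r=\{T\subseteq[n] : |T|<r\}.
$$

\begin{prop}\label{pdiag}
For $1\le r\le n+1$, the space of diagrams \eqref{eqD}, with $f$ allowed to vary, is
equivalent to the space of systems on $\cF_r$. These equivalences send $f$ to
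$g_\emptyset$ and commute with restriction to smaller $r$.
\end{prop}

\begin{proof}
Define a $\Gamma_{r-1}$-diagram $S$ by $S_n=S^0$ and $S_k=*$ for $k<n$. The top row
of \eqref{eqD} is right Kan extended from $[n]$, so it is canonically
$\Sigma^py\wedge S$. By adjunction, a diagram \eqref{eqD} is a coherent map $S\to V$.

Define a second diagram by $L_k=\bigvee_{|T|=n-k}B^T$. Here an injection
$[l]\to[k]\cong[n]\setminus T$ with image $[n]\setminus T'$ acts on the summand $B^T$
by its inclusion in $B^{T'}$. Since balls are contractible, the map $L\to S$ is a
levelwise equivalence. The interior of $B^T$ occurs in $L$ once for each
$T'\supseteq T$ in $\cF_r$, that is, once for each arrow of $\Gamma_{r-1}$ out of
$[n-|T|]$. So $L$ is built by attaching one free cell for each $T\in\cF_r$, in order
of size. By \S\ref{snac}, coherent maps $S\to V$ are equivalent to strict maps
$L\to V$, and these are precisely the systems on $\cF_r$. Each step commutes with
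restriction.
\end{proof}

The restriction maps are fibrations on both sides, so the extensions of a diagram
correspond to the extensions of its system. In particular, the existence of
\eqref{eqD} depends only on $\lra f$.

\begin{mysubsection}{Obstruction classes}\label{sobs}
Suppose that a system $g$ is defined on all proper subsets of $T\ne\emptyset$. The
maps $\phi_kg_{T-k}$ glue to a map $\partial B^T\to V_T$, whose class we denote by
$$
\alpha_T(g)\in\pi_{|T|-1}V_T .
$$
A compatible map $g_T$ exists if and only if $\alpha_T(g)=0$. The choices for
distinct sets of the same size are independent. In particular,
\begin{equation}\label{eqext}
\text{$g$ extends from $\cF_r$ to $\cF_{r+1}$}
\iff\text{$\alpha_T(g)=0$ whenever $|T|=r$.}
\end{equation}
We orient $\partial B^T$ using the order-preserving bijection $T\cong I_{|T|}$. The
orientation of $\partial B^{I_j}$ is fixed in the proof of Lemma \ref{lcouple}, to
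match the sign convention for $\delta$.

Let $U\ne\emptyset$. To \emph{twist} a map $u\colon B^U\to Y$ by $c\in\pi_{|U|}Y$ is
to replace it by the composite of $u\vee c$ with the pinch map
$B^U\to B^U\vee S^{|U|}$, which fixes $\partial B^U$. Every map which agrees with $u$
on $\partial B^U$ arises in this way, up to homotopy relative to $\partial B^U$.

If $U$ is maximal in the family on which $g$ is defined, twisting $g_U$ by $c$ gives
a new system. The only obstruction classes affected are those of the sets $U+k$.
As $B^U$ is a facet of $B^{U+k}$, with the usual incidence sign,
\begin{equation}\label{eqtwist}
\alpha_{U+k}\quad\text{changes by}\quad\pm(-1)^{\nu(U,k)}\phi_kc,
\end{equation}
where the first sign depends only on $|U|$.
\end{mysubsection}

\begin{mysubsection}{The classes $\alpha_T(D)$}\label{scolim}
The obstruction classes can be defined within $X$. Let $D$ be as in \eqref{eqD}, let
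$|T|=r$, and let $\cP_T$ be the poset of proper subsets of $T$. Restrict both rows of
$D$ along the functor $\cP_T\to\Gamma_{r-1}$ given by $U\mapsto[n]\setminus U$. The
top row becomes the diagram $M$ with $\Sigma^py$ at $\emptyset$ and $0$ elsewhere. The
bottom row has a cocone with vertex $\xd([n]\setminus T)=x_{n-r}$. By the universal
property of the colimit, we obtain a map
$$
\alpha_T(D)\colon\ \colim_{\cP_T}M\longrightarrow x_{n-r}.
$$
Over $\cP_T$, the subdiagram $U\mapsto B^U$ of $L$ is equivalent to $S$, is built
from free cells, and has colimit $\partial B^T$. Therefore
$$
\colim_{\cP_T}M\simeq\Sigma^py\wedge\partial B^T\simeq\Sigma^{p+r-1}y,
$$
and $\alpha_T(D)$ is adjoint to $\alpha_T(g)$, where $g$ is the system corresponding
to $D$. We identify the two classes. Since $\alpha_T(D)$ is defined by restriction
and a colimit, it is preserved by equivalences of $\infty$-categories, and does not
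depend on a choice of model.
\end{mysubsection}

\section{The differentials as obstructions}\label{cdiff}

We can now give the precise statements. By \emph{changing the last column} of $D$ we
mean replacing it by a diagram \eqref{eqD} with the same restriction to $J_{r-2}$.

\begin{theorem}\label{tA}
For $2\le r\le n+1$, the class of $f\colon\Sigma^py\to x_n$ survives to $E^r_{n,p}$
if and only if a diagram \eqref{eqD} exists.
\end{theorem}

\begin{theorem}\label{tB}
Let $2\le r\le n$, let $D$ be a diagram \eqref{eqD}, and let $A$ be the simplicial
abelian group $\pi_{p+r-1}\Map_X(y,\xd)$.
\begin{enumerate}
\item If $D$ is reduced, then $\alpha(D)\in A_{n-r}$ is a value of $\fd^r\lra f$, and
it vanishes if and only if $D$ extends to a diagram of the same form on $J_r$. Every
value of $\fd^r\lra f$ comes from a reduced diagram.
\item Any $D$ can be made reduced by changing its last column.
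\item For any $D$, the element $\alpha(D)$ is a cycle of $(A,\sum(-1)^id_i)$, whose
class in $E^2_{n-r,p+r-1}$ represents $\fd^r\lra f$. This class vanishes if and only
if $D$ extends to $J_r$ after a change of its last column.
\end{enumerate}
\end{theorem}

Both follow from two lemmas about the families
$$
\cH_j=\{T\subseteq[n] : T\not\supseteq I_j\}\ \supseteq\ \cF_j
\qquad(1\le j\le n+1).
$$
A system on $\cH_1$ is a point of $C_n$. The spaces $V_{I_j\cup R}$, for
$R\subseteq\{j,\dotsc,n\}$, form the cube of faces of $V_{n-j}$. Hence for a system
$g$ on $\cH_j$, the composites
$$
B^U\wedge B^R\xrightarrow{\ g_{U\cup R}\ }V_{U\cup R}\longrightarrow V_{I_j\cup R}
\qquad(U\subsetneq I_j,\ R\subseteq\{j,\dotsc,n\})
$$
are together adjoint to a map $z_j(g)\colon\partial B^{I_j}\to Z_{n-j}$. Taking
$R=\emptyset$, we see that under the identification of Lemma \ref{lmoore}
\begin{equation}\label{eqz}
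i[z_j(g)]=\alpha_{I_j}(g).
\end{equation}

\begin{lemma}\label{lcouple}
Let $1\le r\le n+1$, $e\in C_n$, and $z\in\pi_{r-1}Z_{n-r}$. Then
$\bd[e]=\delta^{r-1}z$ if and only if $e$ extends to a system $g$ on $\cH_r$ with
$[z_r(g)]=z$.
\end{lemma}

\begin{proof}
For $r=1$ this holds because $z_1(e)=\bd e$. By induction, it suffices to prove the
following, for a system $g$ on $\cH_j$ with $j\le n$: as $g'$ ranges over the
extensions of $g$ to $\cH_{j+1}$, the class $[z_{j+1}(g')]$ ranges over
$\delta^{-1}[z_j(g)]$.

Since $Z_{n-j}$ is the homotopy fibre of $\bd$, the map $z_j(g)$ consists of a map
$u\colon\partial B^{I_j}\to C_{n-j}$ and a nullhomotopy
$h\colon\partial B^{I_j}\wedge B^{\{j\}}\to Z_{n-j-1}$ of $\bd u$. The sets in
$\cH_{j+1}\setminus\cH_j$ are the $I_j\cup R$ with $R\subseteq\{j+1,\dotsc,n\}$. So
by adjunction an extension $g'$ is the same as an extension
$v\colon B^{I_j}\to C_{n-j}$ of $u$, and by definition
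$$
z_{j+1}(g')=\bd v\cup h\qquad\text{on}\qquad
\partial B^{I_{j+1}}=B^{I_j}\cup\bigl(\partial B^{I_j}\wedge B^{\{j\}}\bigr).
$$
This is the usual description of the connecting map. Indeed, the nullhomotopy $v$
deforms $(u,h)$ into the subspace $\Omega Z_{n-j-1}$ of $Z_{n-j}$, where it becomes
the adjoint of $\bd v\cup h$. Thus $\delta[z_{j+1}(g')]=[z_j(g)]$, once
$\partial B^{I_{j+1}}$ is oriented as the suspension of $\partial B^{I_j}$.

Conversely, suppose that $\delta^{-1}[z_j(g)]$ is not empty. By exactness, $u$ is
nullhomotopic, so some $v$ exists, and $\delta^{-1}[z_j(g)]$ is a coset of
$\bd\pi_jC_{n-j}$. Twisting $v$ yields every element of this coset.
\end{proof}

\begin{lemma}\label{lnorm}
Let $2\le r\le n+1$, and let $g$ be a system on $\cF_r$. After twisting some of the
maps $g_U$ with $|U|=r-1$, we can extend $g$ to $\cH_r$. If $\alpha_T(g)=0$ for all
$r$-element sets $T\ne I_r$, then $g$ itself extends.
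\end{lemma}

\begin{proof}
Suppose that $m\ge r$, and that $g$ is defined on the members of $\cH_r$ of size less
than $m$. We will twist maps $g_U$ with $|U|=m-1$ until $\alpha_T=0$ for all
$T\in\cH_r$ of size $m$, so that $g$ extends to these sets. Doing so for
$m=r,r+1,\dotsc,n$ proves the first claim. It also proves the second, as no twist is
then needed for $m=r$.

Order the $m$-element subsets of $[n]$ lexicographically, as increasing sequences.
Replacing an element by a larger one gives a later set. The sets containing $I_r$
come first, so any set later than a member of $\cH_r$ is again in $\cH_r$.

Let $T$ be the last $m$-element set in $\cH_r$ with $\alpha_T\neq0$, and let $t$ be
the first element of the final run of consecutive integers in $T$. Since $T\ne I_m$,
we have $t\ge1$, and $t-1\notin T$. We claim that
\begin{equation}\label{eqcocycle}
\phi_k\alpha_T=0\qquad\text{for all }k\notin T\text{ with }k>t.
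\end{equation}
Indeed, such a $k$ exceeds every $l\in T$. So each set $T-l+k$ is later than $T$, its
obstruction class vanishes, and we may choose a compatible map $g_{T-l+k}$. The maps
$\phi_lg_{T-l+k}$ glue to a map
$$
\bigcup_{l\in T}B^{T-l+k}=\partial B^T\wedge B^{\{k\}}\longrightarrow V_{T+k}.
$$
Its source is the cone on $\partial B^T$, and its restriction to $\partial B^T$
represents $\phi_k\alpha_T$. This proves \eqref{eqcocycle}, and we discard these
choices.

Put $U=T-t$. Let $s\colon V_T\to V_U$ be the degeneracy induced by the surjection
$[n]\setminus U\to[n]\setminus T$ which sends $t$ to $t-1$ and fixes the other
vertices. Then $\phi_ts=\Id$. For $k\notin T$ with $k>t$, the map $\phi_ks$ factors
through $\phi_k\colon V_T\to V_{T+k}$, so $\phi_ks\alpha_T=0$ by \eqref{eqcocycle}.

By \eqref{eqtwist}, twisting $g_U$ by $s\alpha_T$, with the appropriate sign,
therefore kills $\alpha_T$. Apart from this, it changes only the classes
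$\alpha_{U+k}$ with $k<t$, and these sets are earlier than $T$. So after finitely many
such steps all the obstruction classes in question vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
By \eqref{eqsurv} and Lemma \ref{lcouple}, $\lra f$ survives to $E^r$ if and only if
there is a system $g$ on $\cH_r$ with $[g_\emptyset]=\lra f$. Such a system restricts
to $\cF_r$. Conversely, by Lemma \ref{lnorm} a system on $\cF_r$ yields one on $\cH_r$
with the same $g_\emptyset$. Now apply Proposition \ref{pdiag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $g$ be the system on $\cF_r$ corresponding to $D$. Every $r$-element set other
than $I_r$ lies in $\cH_r$. So by Lemma \ref{lnorm}, $D$ is reduced if and only if $g$
extends to $\cH_r$, and (b) holds. By Lemma \ref{lcouple} and \eqref{eqz}, the classes
$\alpha_{I_r}(g)$ of such systems, with $[g_\emptyset]=\lra f$, are exactly the values
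of $\fd^r\lra f$. Together with \eqref{eqext}, this proves (a).

For (c), a change of the last column amounts to twisting maps $g_U$ with $|U|=r-1$. By
\eqref{eqalpha}, \eqref{eqtwist}, and \eqref{eqphi}, twisting $g_U$ by
$c\in A_{n-r+1}$ changes $\alpha(D)$ by the boundary
$$
\pm\sum_{k\notin U}(-1)^{k-\nu(U,k)}\phi_kc=\pm\sum_{i}(-1)^id_ic .
$$
So by (a) and (b), $\alpha(D)$ is a cycle homologous to a value of $\fd^r\lra f$, and
its class vanishes if some change of the last column makes $D$ extend. Conversely,
suppose that the class vanishes. We may assume that $D$ is reduced, and then
$\alpha(D)=d_0c$ for some $c$ with $d_ic=0$ for all $i\ge1$. Twisting $g_{I_{r-1}}$ by
$\pm c$ kills $\alpha_{I_r}$ and changes no other obstruction class, so the new
diagram extends.
\end{proof}

The next example shows that the hypothesis in Theorem \ref{tB}(a) cannot be dropped.

\begin{example}\label{ex}
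Let $X$ be pointed spaces, $y=S^1$, and $\xd$ the constant simplicial object at $S^2$.
Take $p=0$, $n=r=2$, and $f=0$. Then $V$ is constant at $\Omega S^2$, so
$E^1_{k,*}=0$ for $k>0$, and the only representative of $\fd^2\lra f$ in
$E^1_{0,1}=\ZZ$ is $0$.

A diagram $D$ consists of three arbitrary loops $g_{\{0\}}$, $g_{\{1\}}$, $g_{\{2\}}$
in $\Omega S^2$, with classes $c_0,c_1,c_2\in\ZZ$, and
$\alpha_{\{j,k\}}=\pm(c_k-c_j)$. For $(c_0,c_1,c_2)=(0,0,1)$, the diagram does not
extend to $J_2$, although every representative of the differential is zero. It does
extend after $c_2$ is changed to $0$, in agreement with Theorem \ref{tB}(c).
\end{example}

\begin{remark}
In \cite[\S6.3]{BM1}, the obstruction belonging to the face $T$ is a map $\mathcal T$
from the boundary of a permutahedron; for $T=I_r$ it is denoted by
$\mathcal T_{d_0\cdots d_r}$. Although we have not needed this, its class is
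$\pm\alpha_T$. Both classes are defined for any $T$-cube $Y$ of pointed spaces with a
coherent map $S\to Y$ over $\cP_T$. Both are natural in $Y$, and both vanish exactly
when the map extends over the last vertex. The universal such $Y$ has last vertex
$S^{r-1}$, with $\alpha_T$ the identity, so $[\mathcal T]=N\alpha_T$ for a fixed
integer $N$. Mapping this last vertex to $K(\ZZ/N,r-1)$ by a generator shows that
$N=\pm1$.
\end{remark}

\begin{remark}
If $\xd$ is augmented to an object $x_{-1}$, as in \cite[\S3.14]{BM1}, Section
\ref{cdiag} applies unchanged with $V_{[n]}=\Map_X(\Sigma^py,x_{-1})$. For $r=n+1$ the
only $r$-element set is $[n]$. So a diagram $D$ on $J_n$ extends over the augmentation
if and only if the single class $\alpha_{[n]}(D)\in[\Sigma^{p+n}y,x_{-1}]$ vanishes.
\end{remark}

\end{document}
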